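\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\val}{val}
\newcommand{\Bin}{\textsf{Bin}}
\newcommand{\Multi}{\textsf{Multi}}

\begin{document}

\title{Energy-Optimal Deterministic Consensus under Crash Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the sleeping model a processor spends energy only in the rounds in which it is awake, and messages sent to a sleeping processor are lost. We determine how many awake rounds per processor are needed for deterministic consensus among $n$ processors of which $f<n$ may crash. The answer is
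$\Theta\big(1+\log\frac{n}{n-f}\big)$. In particular,
(i) a constant number of awake rounds suffices whenever a constant fraction of the processors survives,
(ii) $\Omega(\log n)$ awake rounds are necessary when all but one may crash, whatever the running time and the message size, and
(iii) the optimum is attained for arbitrary input values in $O(f+1)$ rounds.

For large $f$, the best previous upper bound was $O(\log f)$, due to Meir and Peleg (2026), who also raised the question of lower bounds. Their protocol fixes all wakeup times in advance, while ours chooses them adaptively. We show that this is unavoidable: for $f=\Omega(n)$, linear-time protocols with fixed wakeup times need $\Omega(\log n)$ awake rounds.
\end{abstract}

\section{Introduction}

Consensus asks $n$ processors, each holding an input, to decide on one of these inputs although up to $f$ of the processors may crash. In a synchronous complete network with $f\le n-2$, deterministic protocols need $f+1$ rounds for this~\cite{DS83}. A single processor, however, need not take part in all of these rounds, and it can save energy by switching itself off in the others. The \emph{sleeping model} of Chatterjee, Gmyr, and Pandurangan~\cite{CGP20} measures this cost by the \emph{awake complexity}, the largest number of rounds in which any one processor is awake. We study the awake complexity of consensus as a function of $n$ and $f$.

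\subsection{Previous Results}

Two kinds of consensus protocols have been proposed for the sleeping model.

\paragraph{Committee-Based Protocols:}
Meir, Mirault, Peleg, and Robinson~\cite{MMPR25} introduced the problem. Their protocols pass values along a sequence of committees and finish in exactly $f+1$ rounds. The awake complexity is $O(\lceil f^2/n\rceil)$ for arbitrary inputs and $O(\lceil f/\sqrt n\rceil)$ for binary inputs. Both bounds are constant only for $f=O(\sqrt n)$.

\paragraph{Recursive Protocols:}
Meir and Peleg~\cite{MP26}, building on the Byzantine agreement protocol of Momose and Ren~\cite{MR21}, let one half of the processors agree recursively and hand the result to the other half, which then does the same. This gives awake complexity $O(\log f)$ in $O(f)$ rounds. They note that their bound and those of~\cite{MMPR25} are incomparable, and they ask about hybrid protocols and about lower bounds. We know of no earlier superconstant lower bound for any value of $f$.

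\medskip
There is also a long line of work on consensus with few messages, e.g.,~\cite{GMY95,CKO23}. There listening is free, so a processor can wait for a message whose arrival time it does not know. Such waiting is what the sleeping model charges for.

\subsection{Our Results}

We give matching upper and lower bounds for all $n$ and $f$.

\begin{theorem}\label{thm:main}
For $n\ge2$ and $0\le f<n$, the least awake complexity of a deterministic consensus protocol for $n$ processors that tolerates $f$ crashes is
\[
\Theta\Big(1+\log\frac{n}{n-f}\Big).
\]
This holds for every input domain with at least two values, and the implied constants are absolute.
\end{theorem}

The protocol behind the upper bound has the following further properties.
\begin{itemize}\itemsep-0.2em
\item It takes $O(f+1)$ rounds, which is asymptotically optimal.
\item Each message consists of $O(1)$ input values and $O(\log n)$ further bits.
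\item All decisions agree, including those of processors that crash later.
\item It has a variant that does not know $f$, takes $O(n)$ rounds, and keeps each processor awake for $O(1+\log(n/s))$ rounds when $s$ processors actually survive.
\end{itemize}
The constants are large, and we have not tried to optimize them. Table~\ref{tab:comparison} compares our bounds with the earlier ones.

\begin{table}[t]
\centering\small
\begin{tabular}{llllll}
\toprule
& \cite{MMPR25} & \cite{MMPR25} & \cite{MP26} & Theorem~\ref{thm:upper} & Theorem~\ref{thm:lower}\\
\midrule
inputs & arbitrary & binary & arbitrary & arbitrary & binary\\
rounds & $f+1$ & $f+1$ & $O(f)$ & $O(f)$ & unrestricted\\
awake rounds & $O(\lceil f^2/n\rceil)$ & $O(\lceil f/\sqrt n\rceil)$ & $O(\log f)$ & $O(\log\frac{2n}{n-f})$ & $\Omega(\log\frac{2n}{n-f})$\\
\quad for $f=0.99n$ & $O(n)$ & $O(\sqrt n)$ & $O(\log n)$ & $O(1)$ & $\Omega(1)$\\
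\quad for $f=n-1$ & $O(n)$ & $O(\sqrt n)$ & $O(\log n)$ & $O(\log n)$ & $\Omega(\log n)$\\
\bottomrule
\end{tabular}
\caption{Deterministic consensus in the sleeping model with $f\ge2$ crashes.}
\label{tab:comparison}
\end{table}

\paragraph{Binary Inputs (Section~\ref{sec:bin}):}
We first handle binary inputs and a small constant fraction of crashes. The processors are arranged on a line and listen one after another. As in~\cite{MMPR25}, the value $1$ is passed forward and silence stands for $0$. Here the value is carried by a group whose size adapts to the failures. A group that finds itself at least half complete recruits a group of twice the size, and otherwise it recruits one of half the size. Groups of logarithmically many sizes are possible, but each processor joins at most three groups.

\paragraph{Arbitrary Inputs (Section~\ref{sec:multi}):}
With many values, groups that carry different values compete for the same recruits. We run the binary procedure inside each group. A group with few crashes then either passes on a single value at almost full strength or passes on nothing.

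\paragraph{Any Number of Crashes (Section~\ref{sec:any}):}
We repeat the resulting procedure in phases. Each phase costs $O(1)$ awake rounds, and either it reaches agreement or the bound on the number of live processors halves. Between phases, a single round moves most survivors into a name space of half the size.

\paragraph{Lower Bounds (Section~\ref{sec:lower}):}
We give weight $5^j$ to a processor that has been awake $j$ times. We then take a heaviest pair of configurations that differ in one processor and lead to different decisions. By maximality, crashes cannot change either decision as long as enough weight remains. This lets the adversary hide the difference from some processor forever. A separate argument treats fixed wakeup times.

\section{Preliminaries}

Logarithms are to base $2$, and $\ln$ is the natural logarithm. An interval $[a,b)$ is a set of integers.

\subsection{Consensus in the Sleeping Model}

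We use the model of~\cite{MMPR25}. There are $n$ fully connected processors with IDs $0,\dots,n-1$, and time proceeds in synchronous rounds. The state of a processor determines whether it is awake in the next round. An awake processor may send messages to any processors, and it receives the messages sent to it in the same round. A sleeping processor sends nothing, and messages sent to it are lost. A processor that \emph{crashes} in a round delivers an arbitrary subset of its messages of that round and takes no further step. Until then it is \emph{live}. A processor that broadcasts also hears its own message.

A consensus protocol \emph{tolerates $f$ crashes} if three conditions hold in every execution with at most $f$ crashes: each processor that never crashes decides, all these decisions are equal, and the decision is the input of some processor. Its \emph{awake complexity} is the maximum number of awake rounds of a processor in such an execution. Local computation is free.

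\subsection{Positions and Blocks}\label{sec:blocks}

Our subroutines are \emph{procedures on $N$ positions}, where $N\ge2$ is a power of two. Each position in $[0,N)$ is occupied by at most one processor, which knows $N$, its position, and the starting round. Messages are broadcast and tagged with their purpose and with the positions concerned. Hence nobody needs to know who occupies another position. A processor with several duties in one round performs all of them.

A position is \emph{faulty} if it is vacant or if its processor crashes before the procedure is over. Only non-faulty positions produce an output. We identify an occupied position with its processor.

A \emph{block} of \emph{level} $j\ge0$ is an interval $B=[i2^j,(i+1)2^j)$ with $i\ge0$. Its \emph{end} is $e(B)=(i+1)2^j$, and it is \emph{inside} if $e(B)\le N$. Any two blocks are nested or disjoint. The \emph{reach} of $B$ is the interval $R(B)=[e(B),e(B)+5|B|)$.

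\begin{definition}
Fix $\eta\in(0,1)$ and an execution. An inside block $B$ is \emph{spoiled} if more than $\eta|B|$ of its positions are faulty. A position $y$ is \emph{safe} if $|e(B)-y|>40|B|$ for every spoiled block $B$. A block $A$ is \emph{near} $y$ if $|e(A)-y|\le15|A|$.
\end{definition}

A safe position $y$ is non-faulty, since otherwise $\{y\}$ would be spoiled. The next lemma is a standard covering argument. Erd\H{o}s, Graham, and Szemer\'edi~\cite{EGS75} combine such an argument with expanders between nearby intervals of all sizes, and our procedures communicate along a graph of that kind.

\begin{lemma}\label{lem:safe}
If at most $\eta N/200$ positions are faulty, then each of $[0,N/2)$ and $[N/2,N)$ contains a safe position.
\end{lemma}

\begin{proof}
The maximal spoiled blocks are disjoint, so their total size is at most $N/200$. Let $|e(B)-y|\le40|B|$ for a spoiled block $B$, and let $B^*\supseteq B$ be a maximal spoiled block. Then $|e(B^*)-y|\le40|B|+|B^*|-|B|\le40|B^*|$. For a given $B^*$, at most $81|B^*|$ integers $y$ satisfy this. So at most $81N/200<N/2$ positions are unsafe.
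\end{proof}

\begin{observation}\label{obs:near}
Let $A$ be near a safe position $y$, and let $B\subseteq R(A)$ be a block with $|B|\ge|A|/2$.
\begin{enumerate}\itemsep-0.2em
\item[(a)] Neither $A$ nor $B$ is spoiled.
\item[(b)] If $|B|=2|A|$, then $B$ is near $y$.
\item[(c)] Every block $A'$ with $|A'|\ge2|A|$ and $B\subseteq R(A')$ is near $y$.
\end{enumerate}
\end{observation}

\begin{proof}
We have $|e(A)-y|\le15|A|$ and $|e(B)-y|\le20|A|$, which gives (a) and (b). In (c) we get $|e(A')-y|\le5|A'|+20|A|\le15|A'|$.
\end{proof}

\subsection{Reminder: Expanders and Selectors}

We need two known combinatorial objects and include the short existence proofs. Both objects depend only on their parameters, so all processors can compute the same ones without communication.

\begin{lemma}[Expanders]\label{lem:expander}
For every $\eta\in(0,1)$ there is a $d$ with the following property. Let $X$ and $Y$ be nonempty finite sets whose sizes are equal or differ by a factor of exactly two. Then there is a bipartite graph between $X$ and $Y$, with all degrees between $1$ and $d$, in which every set of at least $\eta|X|$ vertices of $X$ has more than $(1-\eta)|Y|$ neighbors.
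\end{lemma}

\begin{proof}
If $|X|=|Y|=m$, take the union of $\lceil2/\eta^2\rceil$ independent random perfect matchings. Two fixed sets of size at least $\eta m$, one on each side, have no edge between them with probability at most $(e^{-\eta^2m})^{2/\eta^2}<4^{-m}$. There are at most $4^m$ such pairs. If the sizes differ, duplicate each vertex of the smaller side, apply the first case, and merge the copies.
\end{proof}

We call such a graph an \emph{$\eta$-expander}, and we call the neighbors of $x\in X$ its \emph{contacts} in $Y$.

A set $F$ \emph{isolates} an element $a$ of a set $S$ if $F\cap S=\{a\}$. The following families are selectors in the sense of De Bonis, Gasieniec, and Vaccaro~\cite{DGV05}.

\begin{lemma}[Selectors]\label{lem:selector}
For integers $1\le k\le u$ there is a family of at most $200k\ln(eu/k)$ subsets of $[0,u)$ such that, for every $S\subseteq[0,u)$ with $|S|\le k$, all but at most $k/8$ elements of $S$ are isolated by some member of the family.
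\end{lemma}

\begin{proof}
It suffices to treat $|S|=k$. Draw $r=\lfloor200k\ln(eu/k)\rfloor$ sets, each containing each element independently with probability $1/k$. Fix $S$. As long as more than $k/8$ of its elements have not been isolated, the next set isolates one of them with probability at least $\frac18(1-1/k)^{k-1}>1/22$. So $S$ violates the claim with probability at most $\Pr[Z<k]$, where $Z$ is binomial with parameters $r$ and $1/22$. Since $\mathrm{E}[Z]\ge2k$, Chernoff's bound gives $\Pr[Z<k]\le e^{-r/176}<(eu/k)^{-k}$. There are at most $(eu/k)^k$ sets $S$.
\end{proof}

\section{Binary Consensus with Constant Awake Complexity}\label{sec:bin}

This section treats binary inputs and a small constant fraction of faulty positions. Throughout the section, $\eta=1/8$ and $\varepsilon_1=\eta/200$.

\begin{theorem}\label{thm:bin}
There is a procedure \Bin{} on $N$ positions, with binary inputs and outputs, that takes $2N+1$ rounds and keeps every processor awake for $O(1)$ rounds. It has the following properties.
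\begin{enumerate}\itemsep-0.2em
\item[(a)] In every execution, if some output is $1$, then some input is $1$.
\item[(b)] If at most $\varepsilon_1N$ positions are faulty, then all outputs are equal.
\item[(c)] If in addition all non-faulty positions have input $1$, then the output is $1$.
\end{enumerate}
\end{theorem}

The main difficulty is caused by thresholds. Suppose that a group continues only if enough of its members are present. Once the group is at the threshold, a single crash lets the adversary choose which members continue, and so it can keep the outcome open very cheaply. In \Bin{}, members that miss the threshold continue at a smaller scale instead. However the group is split, one part is then large enough to recruit an almost complete new group.

\subsection{The Procedure}

For a block $B$ of level $j$, let $\up(B)$ be the first block of level $j+1$ that begins at or after $e(B)$. For $j\ge1$, let $\down(B)$ be the block of level $j-1$ that begins at $e(B)$. Fix an $\eta$-expander from $B$ to each of these blocks.

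Round $2x+1$ is the \emph{inbox} of position $x$, and round $2e(B)$ is the \emph{assembly} of the inside block $B$. Position $x$ acts as follows and sleeps at all other times.

\begin{enumerate}
\item It is awake in its inbox and collects the invitations addressed to it. Each of them names a block containing $x$. If $x<N/2$ and its input is $1$, it adds an invitation to $\{x\}$. It sorts the invitations into three classes by their level modulo $3$, and it \emph{accepts} the largest block in each nonempty class.
\item For each accepted block $B$, it is awake in the assembly of $B$ and reports that it has accepted $B$. If it hears at least $|B|/2$ such reports, then it is \emph{promoted} at $B$ and chooses the \emph{target} $\up(B)$. Otherwise it chooses the target $\down(B)$.
\item If a chosen target is inside, then $x$ wakes up in the inbox of each of its contacts in the target and invites that contact to the target. If the target is not inside, $x$ becomes an \emph{announcer}.
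\item In round $2N+1$ everybody is awake and the announcers broadcast. Position $x$ outputs $1$ if it hears an announcer, and $0$ otherwise.
\end{enumerate}

At a block of size at most two every processor is promoted, so the target is always defined. The assembly of $B$ comes after the inboxes of $B$ and before those of both possible targets. Each processor is awake for at most $2+3(1+d)$ rounds, with $d$ as in Lemma~\ref{lem:expander}.

\subsection{Analysis of the Procedure}

Call a block \emph{strong} if some processor is promoted at it. We first trace targets back to strong blocks.

\begin{lemma}\label{lem:origin}
Let $B$ be a block that some processor chooses as a target.
\begin{enumerate}\itemsep-0.2em
\item[(a)] There is a strong block $A$ with $|A|\ge|B|/2$ and $B\subseteq R(A)$.
\item[(b)] For every position $y$ with $N/2\le y<e(B)$, some strong block is near $y$.
\end{enumerate}
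\end{lemma}

\begin{proof}
(a) Follow the invitations backwards in time from $B$ until a promotion is met. This must happen, because a processor that invited itself is promoted. Hence $B=\down^m(\up(A))$ for a strong block $A$ and some $m\ge0$. The block $\up(A)$ ends no later than $e(A)+3|A|$. The subsequent blocks are consecutive and have total size less than $2|A|$. So $B\subseteq R(A)$.

(b) We use induction on $e(B)$. Take $A$ from (a). If $y\ge e(A)$, then $y\in R(A)$, and $A$ is near $y$. Otherwise $e(A)>y\ge N/2$. Then nobody invited itself to $A$, so $A$ was chosen as a target. As $e(A)<e(B)$, the induction hypothesis applies to $A$.
\end{proof}

The next lemma says that the value $1$ cannot die out once it has come close to a safe position.

\begin{lemma}\label{lem:climb}
If some strong block is near a safe position, then there is a non-faulty announcer.
\end{lemma}

\begin{proof}
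Suppose that there is no non-faulty announcer. Let $y$ be the safe position, and let $A$ be a largest strong block near $y$. Call a block $B$ \emph{backed} if, for some block $B_0$, at least $|B_0|/8$ non-faulty positions choose the target $B$ at the assembly of $B_0$. We claim:
\begin{quote}
$(*)$ If $B\subseteq R(A)$ is backed and $|B|\ge|A|/2$, then $B$ is strong and $\up(B)$ is backed.
\end{quote}
Since no announcer is non-faulty, $B$ is inside. By Lemma~\ref{lem:expander}, non-faulty processors invite more than $\frac78|B|$ positions to $B$. By Observation~\ref{obs:near}(a), at least $\frac34|B|$ of these are non-faulty. Suppose that one of them does not accept $B$. Then it was invited to a block $B'\supseteq B$ with $|B'|\ge8|B|$. Lemma~\ref{lem:origin}(a) yields a strong block $A'$ with $B\subseteq B'\subseteq R(A')$ and $|A'|\ge4|B|\ge2|A|$. By Observation~\ref{obs:near}(c), $A'$ is near $y$, contrary to the choice of $A$. So at least $\frac34|B|$ non-faulty positions accept $B$. They hear each other, and all of them are promoted. This proves $(*)$.

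As $A$ is strong, at least $|A|/2$ positions accepted it. As $A$ is not spoiled, at least $\frac38|A|$ of them are non-faulty. At least half of these choose the same target, so $\up(A)$ or $\down(A)$ is backed.

If $\up(A)$ is backed, then it is strong by $(*)$. If $\down(A)$ is backed, put $a=e(A)$ and apply $(*)$ in turn to
\[
\down(A)=[a,a+\tfrac12|A|),\quad
B_1=\up(\down(A))=[a+|A|,a+2|A|),\quad
\up(B_1)\subseteq[a+2|A|,a+5|A|).
\]
In both cases $R(A)$ contains a strong block of size $2|A|$. By Observation~\ref{obs:near}(b) it is near $y$, again contrary to the choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
If no input is $1$, there are no invitations and no announcers. This gives (a).

For (b), suppose that some output is $1$. Then some processor chose a target $B$ with $e(B)>N$. By Lemma~\ref{lem:safe} there is a safe position in $[N/2,N)$, and by Lemma~\ref{lem:origin}(b) some strong block is near it. Lemma~\ref{lem:climb} gives a non-faulty announcer, so all outputs are $1$.

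For (c), take a safe position $y<N/2$. It is non-faulty and has input $1$, so it accepts some block $B\ni y$. If $B=\{y\}$, then $B$ is strong and near $y$. Otherwise $B$ was chosen as a target, and Lemma~\ref{lem:origin}(a) gives a strong block $A$ with $y\in R(A)$, which is near $y$. In both cases Lemma~\ref{lem:climb} applies.
\end{proof}

\section{Extending to Arbitrary Input Values}\label{sec:multi}

Agreeing on a value bit by bit would multiply the awake complexity by the number of bits, since different runs of \Bin{} use different wakeup times. In this section we show that two runs per processor suffice. We now set $\eta=\varepsilon_1/3$ and $\varepsilon_2=\eta/200$. The terms spoiled and safe refer to this new $\eta$, and \Bin{} is used as a black box.

\begin{theorem}\label{thm:multi}
For $N\ge64$ there is a procedure \Multi{} on $N$ positions, with arbitrary inputs, that takes $3N$ rounds and keeps every processor awake for $O(1)$ rounds. In every execution, each output is one of the inputs. If at most $\varepsilon_2N$ positions are faulty, then all outputs are equal.
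\end{theorem}

Values again move to larger and larger blocks. Within one block, we reduce the choice of a value to binary consensus in the manner of Turpin and Coan~\cite{TC84}.

\subsection{The Procedure}

The inside blocks of size $N/32$ are the \emph{top} blocks. For a smaller block $A$, let $\nxt(A)$ be the block of size $2|A|$ that immediately follows $\up(A)$. Thus
\begin{equation}\label{eq:next}
\nxt(A)\subseteq[e(A)+2|A|,\,e(A)+5|A|)\subseteq R(A).
\end{equation}
Fix an $\eta$-expander from $A$ to $\nxt(A)$. We call $A$ a \emph{source} of $\nxt(A)$. Every block has at most two sources. Inboxes and assemblies are the same rounds as before.

A processor may \emph{leave} a block $A$ with a value $v$, which has the following effect. If $A$ is a top block, the processor announces $(A,v)$ in round $3N$. If $A$ is smaller and $\nxt(A)$ is inside, it invites each of its contacts to $\nxt(A)$ by sending $(A,v)$ in that contact's inbox. Otherwise it does nothing. Every position $x$ leaves $\{x\}$ with its own input. In addition it performs these steps.

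\begin{enumerate}
\item In its inbox, $x$ becomes a \emph{member} of the largest block $B$ to which it is invited. For each source of $B$ it records one value received from that source, if there is any. If $x$ has no invitation, it skips Steps 2 and 3.
\item In the assembly of $B$, the members report their records. Position $x$ \emph{supports} a source $A$ if it hears at least $(1-2\eta)|B|$ members report the same value for $A$.
\item In the next $2|B|+1$ rounds, the members run one instance of \Bin{} for each source of $B$. The instances run in parallel on the positions of $B$, where non-members count as vacant. The input of $x$ is $1$ if and only if it supports the source. If $x$ obtains some output $1$, let $A$ be the leftmost source for which it does. If $x$ has heard more than $|B|/2$ members report the same value $v$ for $A$, then it leaves $B$ with $v$.
\item In round $3N$ everybody is awake. Position $x$ outputs a value announced for the leftmost top block of which it hears, or its own input if it hears nothing.
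\end{enumerate}

Step 3 ends in round $2e(B)+2|B|+1$. This is before round $3N$ and, by~\eqref{eq:next}, before the first inbox of $\nxt(B)$. Each processor leaves at most two blocks and takes part in at most two instances of \Bin{}. So it is awake for $O(1)$ rounds.

\subsection{Analysis of the Procedure}

Call an inside block \emph{productive} if it has size one or if one of its members obtains an output $1$ in Step~3. Only productive blocks are left with a value.

\begin{lemma}\label{lem:all}
Let $B$ be productive and not spoiled. Then at least $(1-3\eta)|B|$ non-faulty positions leave $B$ with a value, and all processors that leave $B$ do so with the same value.
\end{lemma}

\begin{proof}
This is clear for $|B|=1$. Otherwise, by Theorem~\ref{thm:bin}(a), some member supports a source. So $B$ has at least $(1-2\eta)|B|$ members, and at least $(1-3\eta)|B|$ of them are non-faulty. As $3\eta=\varepsilon_1$, Theorem~\ref{thm:bin}(b) applies to each instance run in $B$. Hence all members that complete Step~3 select the same source $A$.

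By Theorem~\ref{thm:bin}(a) again, some member heard at least $(1-2\eta)|B|$ reports of one value $v$ for $A$. At least $(1-3\eta)|B|>|B|/2$ of these reports came from non-faulty members and reached everybody. So every member that completes Step~3 leaves $B$ with $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Values are only copied, so each output is an input. Assume that at most $\varepsilon_2N$ positions are faulty, and take a safe position $y<N/2$ by Lemma~\ref{lem:safe}. The block $\{y\}$ is productive and near $y$. Let $A$ be a largest productive block near $y$. We show that $A$ is a top block.

Suppose that $|A|\le N/64$, and let $B=\nxt(A)$. Then $e(B)\le y+20|A|<N$, so $B$ is inside. By Observation~\ref{obs:near}(a), neither $A$ nor $B$ is spoiled. By Lemmas~\ref{lem:all} and~\ref{lem:expander}, all invitations from $A$ carry the same value, and at least $(1-2\eta)|B|$ non-faulty positions of $B$ receive one.

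None of these positions is invited to a larger block. Such a block would be $\nxt(A')$ for a productive $A'$ with $|A'|\ge|B|=2|A|$ and $B\subseteq R(A')$, and $A'$ would be near $y$ by Observation~\ref{obs:near}(c). So all these positions become members of $B$, and every member that completes the assembly supports $A$. By Theorem~\ref{thm:bin}(c), $B$ is productive. It is near $y$ by Observation~\ref{obs:near}(b), which contradicts the choice of $A$.

Thus there is a productive top block. No top block is spoiled, since $\varepsilon_2N<\eta N/32$. By Lemma~\ref{lem:all}, exactly one value is announced for the leftmost productive top block, and some non-faulty processor announces it. Everybody outputs this value.
\end{proof}

\section{Tolerating Any Number of Crashes}\label{sec:any}

We now prove the upper bound of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
\begin{enumerate}\itemsep-0.2em
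\item[(a)] There is a consensus protocol that tolerates $n-1$ crashes and takes $O(n)$ rounds. In every execution in which $s$ processors never crash, it keeps each processor awake for $O(1+\log(n/s))$ rounds.
\item[(b)] For each $f<n$ there is a consensus protocol that tolerates $f$ crashes, takes $O(f+1)$ rounds, and has awake complexity $O\big(1+\log\frac n{n-f}\big)$.
\end{enumerate}
In both protocols all decisions are equal, and a message consists of $O(1)$ values and $O(\log n)$ bits.
\end{theorem}

The proof has two steps. We first raise the resilience of \Multi{} to any constant fraction, and then we apply the result to name spaces of decreasing size.

\subsection{Any Constant Fraction of Crashes}

Following Bracha~\cite{Bra87}, we let small committees simulate virtual processors.

\begin{lemma}\label{lem:committee}
For every constant $\gamma\in(0,1)$ and $N\ge64$ there is a procedure $\Multi_\gamma$ on $N$ positions that takes a fixed number $O(N)$ of rounds and keeps every processor awake for $O(1)$ rounds. In every execution, each output is one of the inputs. If at least $\gamma N$ positions are non-faulty, then all outputs are equal.
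\end{lemma}

\begin{proof}
Take a $\min\{\gamma,\varepsilon_2\}$-expander, with degrees at most $d$, from the $N$ positions to $N$ virtual positions. The neighbors of a virtual position form its \emph{committee}. The members of a committee can agree on one of their proposals in $d$ rounds: in each round, every member broadcasts its proposal and keeps the smallest one it hears, in some fixed order. If any member survives, then in one of these rounds no member crashes, and from then on the proposals are equal.

Each committee first agrees in this way on the input of one of its members. The committees then simulate \Multi{}, with $d+1$ rounds for each virtual round. The members act in these rounds only if their virtual processor is awake. In the first round each member sends the messages of the virtual processor, and it computes a tentative next state from the virtual messages of which it receives a copy. In the other $d$ rounds the committee agrees on one of the tentative states.

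Regard a virtual processor as crashing when its last member does. Its messages of earlier virtual rounds reach all live members of all awake committees, and those of its last round reach some subset. So we obtain a legal execution of \Multi{}. Each real processor outputs the output of one of the virtual processors it simulates. If at least $\gamma N$ positions are non-faulty, then fewer than $\varepsilon_2N$ committees lack a non-faulty member, and Theorem~\ref{thm:multi} applies. Finally, each processor serves in at most $d$ committees, so it is awake for $O(1)$ rounds.
\end{proof}

Between rounds, a processor in \Multi{} needs to remember only $O(1)$ values and $O(\log N)$ bits. The messages of $\Multi_\gamma$ therefore have this size too.

\subsection{Shrinking the Name Space}

When few processors survive, they occupy too small a fraction of the positions for Lemma~\ref{lem:committee}. They cannot simply use their ranks among the live processors as new positions, because they disagree on who is live. We use selectors to rename most of them in one round, similarly to the majority renaming of Chlebus and Kowalski~\cite{CK08}. Those left behind try again in later phases, and their number falls faster than the size of the name space.

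\paragraph{The Protocol:}
Let $K_0$ be the least power of two with $K_0\ge n$. Put $\kappa=2^{13}$ and $\gamma=1/(6\kappa)$. There are phases $i=0,\dots,\log K_0$, with parameters $K_i=K_0/2^i$ and $N_i=\kappa K_i$.

For each phase $i$ but the last, and each $m\in\{0,\dots,i\}$ with $4^m\le K_i$, let $\mathcal F_{i,m}$ be the family of Lemma~\ref{lem:selector} for $k=K_i4^{-m}$ and $u=N_{i-m}$. For fixed $i$ these families have in total at most
\[
200K_i\sum_{m\ge0}4^{-m}\ln(e\kappa8^m)=200K_i\Big(\tfrac43\ln(e\kappa)+\tfrac49\ln8\Big)<3000K_i<N_{i+1}
\]
members. Give all these members distinct indices in $[0,N_{i+1})$.

Each processor keeps a current value, initially its input, and a flag, initially lowered. It also keeps a \emph{label} $(j,a)$ with $a\in[0,N_j)$. Initially $j=0$ and $a$ is its ID. In phase $i$, the \emph{age} of this label is $i-j$. Phase $i$ has three steps.

\begin{enumerate}
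\item Each processor with a label $(i,a)$ runs $\Multi_\gamma$ on $N_i$ positions, at position $a$, with its current value as input. The others sleep.
\item Everybody is awake for one round, and the outputs of Step~1 are broadcast. A processor that hears any output makes the smallest one its current value.
\item Everybody is awake for one round and broadcasts its label and flag. A processor whose flag was already raised now decides on its current value and halts. Any other processor raises its flag if it hears a raised flag or hears from more than $K_i/2$ processors.

It also tries to renew its label $(j,a)$. Let $S$ be the set of all $a'$ such that it has heard the label $(j,a')$ in this round. If $\mathcal F_{i,i-j}$ is defined and some member isolates $a$ in $S$, the new label is $(i+1,b)$, where $b$ is the least index of such a member. Otherwise the label stays the same.
\end{enumerate}
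After the last phase, all remaining processors decide on their current values.

Processors that are live and have not halted always have distinct labels. Indeed, two of them could pick the same index only from the same family. But then each has heard the other's label, and one set cannot isolate both. So Step~1 is well defined.

Let $i^*$ be the first phase $i$ in which more than $K_i/2$ processors are live at the start of Step~3. It exists because $K_i=1$ in the last phase. No flag is raised before Step~3 of phase $i^*$.

\begin{lemma}\label{lem:age}
For $i\le i^*$ and $m\ge0$, at most $K_i4^{-m}$ live processors have a label of age $m$ at the start of phase $i$.
\end{lemma}

\begin{proof}
This holds for $i=0$. Assume it for some $i<i^*$. At most $K_i/2=K_{i+1}$ processors survive phase $i$, which settles age $0$ in phase $i+1$.

The labels of age $m+1$ in phase $i+1$ are those of age $m$ in phase $i$ that were not renewed. If $\mathcal F_{i,m}$ is undefined, there are none. Otherwise let $S^*$ be the set of all $a$ such that a live processor holds $(i-m,a)$ at the start of phase $i$. Then $|S^*|\le K_i4^{-m}$. Each of these processors hears a subset of $S^*$ that contains its own $a$. So it renews its label whenever $a$ is isolated in $S^*$. By Lemma~\ref{lem:selector}, at most $K_i4^{-m}/8=K_{i+1}4^{-(m+1)}$ of them keep their labels.
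\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(a) Consider phase $i=i^*$. More than $K_i/2$ processors survive Step~2. By Lemma~\ref{lem:age}, at most $\sum_{m\ge1}K_i4^{-m}=K_i/3$ of them have labels of positive age. So more than $K_i/6=\gamma N_i$ processors take part in Step~1 and survive Step~2. By Lemma~\ref{lem:committee} all outputs of Step~1 are equal, and every live processor adopts this value in Step~2. No step ever creates a new value. Hence this value is an input, and it is the only value on which anybody decides.

Let $i_s=\lfloor\log(K_0/s)\rfloor$, so that $s>K_{i_s}/2$. If a processor that never crashes halts before phase $i_s$, then everybody hears its raised flag. Otherwise everybody still running in Step~3 of phase $i_s$ hears from at least $s$ processors. In both cases all live processors have raised their flags by the end of phase $i_s$, and they halt at most one phase later. Each phase costs $O(1)$ awake rounds. The total time is $\sum_iO(N_i)=O(n)$.

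(b) Let the first $n'=\min\{n,2f+1\}$ processors run the protocol of (a). In one extra round after its last phase, all $n$ processors wake up and the decisions are broadcast. At least $n'-f\ge1$ of the participants never crash, so everybody learns the decision. The ratio $n'/(n'-f)$ is either less than $2$ or equal to $n/(n-f)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

For $n\ge2$, some processor must clearly be awake at least once. The following theorem therefore completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
If a deterministic binary consensus protocol for $n$ processors tolerates $f<n$ crashes and has awake complexity $k$, then $4\cdot125^k\ge n/(n-f)$. In particular,
\[
k\ge\frac17\Big(\log\frac n{n-f}-2\Big).
\]
\end{theorem}

No bound on time or message size is assumed. The proof uses the requirement that the decision be an input only for executions without crashes.

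\subsection{Critical Pairs}

A \emph{configuration} at time $t$ lists the processors that have crashed in the first $t$ rounds and the states of all others. We let the state of a processor contain its entire history. We consider only configurations that can be reached with at most $f$ crashes. The \emph{value} $\val(C)$ of a configuration $C$ is the decision reached from $C$ when no further processor crashes.

Two configurations at the same time form a \emph{critical pair} if they have different values and agree on all processors except one, the \emph{pivot}. The pivot may have crashed in one of them. Changing the inputs from all $0$ to all $1$, one at a time, shows that there is a critical pair at time $0$. These notions, and the technique of withdrawing the messages of a crashing processor one by one, come from the proofs of the round lower bound~\cite{DS83,AT99}.

\subsection{The Bound for General Protocols}

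Put $L=5^k$, and assume for a contradiction that
\begin{equation}\label{eq:assume}
4L^3<\frac n{n-f}.
\end{equation}
A live processor that has been awake in $j$ rounds has \emph{weight} $5^j$. This is at most $L$. Let $W(C)$ be the total weight of the live processors in $C$. The weight of a critical pair is the total weight of the live processors other than the pivot, which is an integer of at most $nL$. Fix a critical pair $C_0,C_1$ of maximum weight $M$, with $\val(C_b)=b$. The pair at time $0$ shows that $M\ge n-1$. Put
\[
T=M+2L.
\]
For a configuration $C$ and a set $X$ of live processors, let $C^X$ be the result of one more round in which exactly the processors of $X$ crash, delivering no messages. The next lemma says that such crashes do not affect the value as long as the weight stays at least $T$.

\begin{lemma}\label{lem:erase}
If $W(C^X)\ge T$, then at most $f$ processors have crashed in $C^X$, and $\val(C^X)=\val(C)$.
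\end{lemma}

\begin{proof}
The configuration $C$ determines who is awake in the next round. So the weight of a processor that survives this round does not depend on the crashes in it. It equals its weight in $C^\emptyset$ and is at most $L$. By~\eqref{eq:assume}, $C^X$ has at least $T/L\ge n/L\ge n-f$ live processors.

We have $\val(C^\emptyset)=\val(C)$. Transform $C^\emptyset$ into $C^X$ as follows. First let the processors of $X$, one at a time, crash after delivering all their messages. Then withdraw their messages one at a time. Each step affects at most one processor, and each intermediate configuration has weight at least $W(C^X)$. If some step changed the value, we would have a critical pair of weight at least $T-L>M$.
\end{proof}

We now continue $C_0$ and $C_1$ side by side, and we try to keep some processors unaware of the difference. To protect unaware processors that wake up, we must crash all other processors that are awake in the same round. This loses weight, but the protected processors gain weight by being awake. We protect them only in rounds in which the loss is relatively small.

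\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We construct executions $E_0$ and $E_1$ from $C_0$ and $C_1$, round by round, such that all configurations of $E_b$ have value $b$. We maintain a set $Q$ of \emph{clean} processors, each of which is live and has the same state in both executions. Initially $Q$ consists of all live processors other than the pivot. At any time, let
\[
D=T-(\text{total weight of }Q),\qquad Z_b=W(\text{current configuration of }E_b)-T.
\]
Initially $D=2L$ and $Z_b\ge-2L$.

Consider the next round. Let $w$ be the current weight of the clean processors that will be awake in it. Let $w_b$ be the current weight of the other live processors that will be awake in it in $E_b$. Then
\begin{equation}\label{eq:small}
4w<D.
\end{equation}
Indeed, suppose that we crash all live processors outside $Q$ in this round, with no messages delivered. This leads to the same configuration in both executions, and its weight is $T-D+4w$. If $4w\ge D$, then by Lemma~\ref{lem:erase} its value would be both $0$ and $1$.

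In each round we make one of two moves.
\begin{itemize}
\item \emph{Expose.} Nobody crashes, and the awake clean processors are removed from $Q$. Then $D$ becomes $D+w$, and $Z_b$ becomes $Z_b+4w+4w_b$. The values do not change.
\item \emph{Shield.} In each execution, the awake processors outside $Q$ crash and deliver nothing. Clean processors then hear only clean ones, so we can keep $Q$ as it is. Then $D$ becomes $D-4w$, and $Z_b$ becomes $Z_b+4w-w_b$. If the new $Z_0$ and $Z_1$ are positive, then by Lemma~\ref{lem:erase} the move respects the bound on crashes and the values do not change.
\end{itemize}

In a first stage we expose until $D\ge4L$. If this stage ends, then at its end $D<5L$ by~\eqref{eq:small}, and $Z_b\ge-2L+4(D-2L)\ge6L$. Since $5^3<4\cdot6^2$, we then have
\begin{equation}\label{eq:inv}
Z_0>0,\qquad Z_1>0,\qquad D^3\le4L\,Z_0Z_1.
\end{equation}

In the second stage we maintain~\eqref{eq:inv} forever. Let $\theta=w/D$, so that $0\le\theta<1/4$ by~\eqref{eq:small}.

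If $w_b\ge\theta Z_b$ for some $b$, we expose. Then $Z_0Z_1$ grows by a factor of at least $1+4\theta$, while $D^3$ grows by the factor $(1+\theta)^3\le1+4\theta$.

Otherwise $w_b<\theta Z_b$ for both $b$, and we shield. Each $Z_b$ is multiplied by at least $1-\theta$ and stays positive. The quantity $D^3$ is multiplied by $(1-4\theta)^3\le(1-\theta)^2$. So~\eqref{eq:inv} is preserved in both cases.

By~\eqref{eq:assume} we have $4L^3<n$. Hence $D<4L<n$ as long as the first stage lasts. In the second stage, \eqref{eq:inv} and $Z_b\le nL$ give $D^3\le4L^3n^2<n^3$. Thus $D<n<T$ at all times, which means that $Q$ is never empty. Since $Q$ only shrinks, some processor stays clean forever. It never crashes, and it makes the same decision in $E_0$ and $E_1$. On the other hand, $E_b$ has at most $f$ crashes, and its configuration after the last of them has value $b$. So the decision in $E_b$ is $b$, a contradiction.
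\end{proof}

\subsection{The Bound for Fixed Schedules}

A protocol has a \emph{fixed schedule} if the rounds in which a live processor is awake depend only on its ID, on $n$, and on $f$. The recursive protocol of~\cite{MP26} is of this kind. Valiant's depth reduction argument~\cite{Val77} shows that such protocols cannot match Theorem~\ref{thm:upper}(b).

\begin{theorem}\label{thm:fixed}
Let $\alpha\in(0,1)$ and $c\ge1$ be constants. A deterministic binary consensus protocol with a fixed schedule that tolerates $f\ge\alpha n$ crashes and takes at most $cn$ rounds has awake complexity $\Omega(\log n)$.
\end{theorem}

\begin{proof}
Let $k$ be the awake complexity, $h=\lceil\log(cn)\rceil$, and $\rho=\lceil\log(4c/\alpha)\rceil$. Assume that $n$ is so large that $\rho\le h$. Number the rounds in order by $h$-bit strings. For any two consecutive awake rounds of a processor, draw an edge from the earlier to the later round, owned by this processor. There are at most $nk$ edges. Classify them by the most significant bit in which their ends differ. The $\rho$ smallest classes contain at most $\rho nk/h$ edges. It suffices to show that this number exceeds $f/2-1$.

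Suppose not, and let $X$ be the set of owners of these edges. Delete the $\rho$ corresponding bits from all round numbers. The shortened numbers strictly increase along every edge whose owner is not in $X$. So a directed path of such edges has at most $2^{h-\rho}\le f/2$ vertices.

Let the processors of $X$ crash at the very beginning. Changing the other inputs one at a time gives a critical pair at time $t_0=0$. Suppose now that we have a critical pair at time $t_i$, with pivot $p\notin X$, such that
\begin{itemize}\itemsep-0.2em
\item at most $|X|+i$ processors other than $p$ have crashed,
\item $t_1,\dots,t_i$ is a directed path of edges with owners outside $X$, and
\item if $i\ge1$, then $t_i$ is an awake round of $p$.
\end{itemize}
Then $i\le f/2$, and so $|X|+i+1\le f<n$. Thus we may crash $p$, and some other processor is live. That processor decides differently in the two crash-free continuations, so $p$ must have a next awake round $t_{i+1}$.

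Run both configurations without crashes through round $t_{i+1}$. In each of the two executions in which $p$ is live, let it crash in this round after delivering all its messages, and then withdraw these messages one at a time. The two sequences of configurations end in the same configuration, so one of their steps changes the value. This is a critical pair at time $t_{i+1}$. Its pivot is $p$ or a recipient of one of the messages, so the three conditions hold for $i+1$. Hence the path can be extended forever, a contradiction.
\end{proof}

\section{Conclusions and Future Work}

Up to a constant factor, the awake complexity of deterministic consensus depends only on the fraction of processors that is guaranteed to survive. Each halving of this fraction costs a constant number of additional awake rounds, and this cost cannot be avoided. For a linear number of crashes, constant awake complexity in linear time requires wakeup times that depend on the execution.

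Our protocol takes $O(f+1)$ rounds, whereas those of~\cite{MMPR25} take exactly $f+1$. We do not know whether the optimal awake complexity can be reached in exactly $f+1$ rounds. A second question concerns Byzantine failures, for which~\cite{MP26} gives awake complexity $O(\log f)$ when $f<n/3$. Our procedures rely on every invitation being genuine, and it remains open whether a constant number of awake rounds suffices in that setting.

\end{document}
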